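\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\END}{\mathcal{E}nd\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ft}{\mathfrak{t}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Vector bundles on direct limits of flag varieties]{Triviality and splitting of vector bundles on direct limits of flag varieties}
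\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\XX$ be a direct limit of flag varieties $G_m/P_m$, of any type and any Picard number, under arbitrary embeddings. We prove that every finite rank vector bundle on $\XX$ is trivial if $\Pic\XX=0$ and the ranks of the simple factors of $G_m$ and of the Levi subgroups of $P_m$ tend to infinity. For Grassmannians, $\Pic\XX=0$ means that $\XX$ is twisted, and the condition on the Levi subgroups cannot be omitted even in this case. For varieties of flags in vector spaces whose steps tend to infinity we need no assumption on $\Pic\XX$: whatever the embeddings, every finite rank vector bundle on $\XX$ is a direct sum of line bundles.

2020 Mathematics Subject Classification, Primary 14M15 (Secondary 14J60, 55S10).
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ind-varieties $\XX$ given by chains
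\begin{equation}\label{chain}
X_1\stackrel{\phi_1}{\hookrightarrow}X_2\stackrel{\phi_2}{\hookrightarrow}\dots
\stackrel{\phi_{m-1}}{\hookrightarrow}X_m\stackrel{\phi_m}{\hookrightarrow}\dots
\end{equation}
of flag varieties $X_m=G_m/P_m$ of semisimple groups. The embeddings need not be linear or equivariant, and the Picard numbers of the $X_m$ may be unbounded. If the $X_m$ are Grassmannians $G(r_m,\CC^{n_m})$, then $\XX$ is called an \emph{ind-Grassmannian}. It is \emph{twisted} if infinitely many $\phi_m$ have degree greater than one, that is, if $\Pic\XX=0$.

The subject began with the theorem of Barth, Van de Ven, Tyurin and Sato \cite{BV}, \cite{T}, \cite{S1}, by which finite rank vector bundles on $\PP^\infty$ are direct sums of line bundles. Other chains of linear embeddings were treated by Sato \cite{S2}, by Donin and Penkov \cite{DP}, and by Penkov and Tikhomirov \cite{PT4}. In particular, the same splitting holds on the ind-variety of flags with finitely many steps, all of infinite dimension \cite[Sect.~4.1]{DP}.

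The results on non-linear chains concern Grassmannians. Donin and Penkov proved that all bundles are trivial on twisted limits of projective spaces and on certain homogeneous twisted ind-Grassmannians. Penkov and Tikhomirov treated rank two bundles in \cite{PT2}. The main theorem of \cite{PT1} asserts triviality in every rank when $r_m/(\deg\phi_1\cdots\deg\phi_{m-1})\to0$, and that of \cite{PT3} asserts it for all twisted ind-Grassmannians. These last two statements need an additional hypothesis. For the embeddings with constant $r_m$ described at the end of \cite{PT1}, the endomorphism bundles of the tautological bundles form a nontrivial bundle on the limit, see Example \ref{ex1}. The extension of the theory to other non-linear chains is raised as a problem in the introduction of \cite{PT4}.

We prove a triviality theorem for flag varieties of all types and all Picard numbers. Write $\rr(H)$ for the least rank of a simple factor of a reductive group $H$, with $\rr(H)=\infty$ for a torus, and let $L_m$ be a Levi subgroup of $P_m$. Theorem \ref{main1} says the following.

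\smallskip
\emph{Assume that $\Pic\XX=0$ and $\rr(G_m)\to\infty$. If $\rr(L_m)\ge k$ for infinitely many $m$, then every vector bundle of rank $k$ on $\XX$ is trivial.}
\smallskip

\noindent The condition on $G_m$ is automatic for simple groups, and there is no condition on the growth of the degrees. With no assumption on the groups, we show that a bundle on a limit with $\Pic\XX=0$ is trivial exactly when its second Chern class vanishes (Theorem \ref{criterion}). In type $A$ we also dispense with the assumption on the Picard group (Theorem \ref{main2}).

\smallskip
\emph{If the $X_m$ are varieties of flags in vector spaces, and the least dimension of a step of the flag tends to infinity, then every finite rank vector bundle on $\XX$ is a direct sum of line bundles.}
\smallskip

\noindent This covers linear chains, twisted chains, and the intermediate chains which appear in higher Picard number (Example \ref{ex3}). Two things are not done here. We do not classify the bundles which arise from Levi factors of small rank, and we do not prove the splitting theorem for isotropic flags.

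The method differs from that of \cite{PT1}. We use Steenrod operations and Ramsey's theorem to show that the discriminant of a bundle on $\XX$ is a quadratic expression in line bundles on $\XX$. Steenrod operations enter through a lemma of Serre \cite{Se}, much as in the theory of maps between classifying spaces \cite{AM}. Next we show that a bundle which is unstable on all $X_m$ produces a nontrivial line bundle on $\XX$. These two facts give the triviality theorem. For the splitting theorem we extend a general rational curve of arbitrary multidegree to a morphism from a large projective space. Extensions of this kind were used for homogeneous embeddings of Grassmannians in \cite[Sect.~4.2]{DP}.

\section{Notation and Conventions}

We work over $\CC$, with vector bundles of finite rank. A bundle \emph{splits} if it is a direct sum of line bundles. The \emph{splitting type} of the bundle $\bigoplus\OO_{\PP^1}(d_a)$, $d_1\ge\dots\ge d_k$, is $\dd=(d_1,\dots,d_k)$. If $E$ has rank $k$ and Chern roots $y_a$, its \emph{discriminant} is
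$$
\Delta(E)=\sum_{a<b}(y_a-y_b)^2=(k-1)c_1(E)^2-2kc_2(E)=ch_2(\END E).
$$

A \emph{flag variety} is given with a presentation $X=G/P$, where $G$ is semisimple and simply connected and the parabolic subgroup $P$ contains no simple factor of $G$. We fix a maximal torus and a Borel subgroup $T\subset B\subset P$, and denote by $L\supset T$ the Levi subgroup of $P$. The integral cohomology of $X$ is torsion free. The fundamental weights $h_i$ of the simple roots outside $L$ form a basis of $\Pic X=H^2(X,\ZZ)$, and they generate both the nef and the effective cone.

A class $\alpha\in H_2(X,\ZZ)$ is \emph{effective} if all $h_i\cdot\alpha\ge0$, and \emph{positive} if all $h_i\cdot\alpha>0$. For effective $\alpha\ne0$ we denote by $\pi_\alpha:X\to G/P'$ the projection defined by those $h_i$ for which $h_i\cdot\alpha=0$. Its fibers are flag varieties, and $\alpha$ is a positive class on each of them. If $\alpha$ is the image of a positive class under a morphism of flag varieties $Z\to X$, then $Z$ is mapped into a fiber of $\pi_\alpha$.

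An effective class $\alpha$ is movable, and defines the slope $\mu(F)=c_1(F)\cdot\alpha/\rk F$ and the notion of $\alpha$-semistability for torsion free sheaves. We use two facts from \cite[Sects.~2 and 4]{GKP}. First, the slopes of the subsheaves of $E$ attain a maximum $\mu^{\max}(E)$, and there is a largest subsheaf of this slope. It is saturated and is called the \emph{maximal destabilizing subsheaf}. Second, tensor products modulo torsion preserve semistability, so that $\mu^{\max}$ is additive on them.

For a chain (\ref{chain}) we write $\Phi_{j,m}:X_j\to X_m$ for the composite embeddings, and we use the same letter for a homology class and its images. Put $A=\varinjlim H_2(X_m,\ZZ)$. Then
$$
\Pic\XX=\varprojlim\Pic X_m=\Hom(A,\ZZ).
$$
A vector bundle $\EE$ on $\XX$ is a sequence of bundles $E_m$ on $X_m$ with isomorphisms $\phi_m^*E_{m+1}\simeq E_m$.

\emph{If all $E_m$ split, or are trivial, then the same holds for $\EE$.} Indeed, by the Krull--Schmidt theorem there are finitely many ordered tuples of line bundles with direct sum $E_m$. A compatible choice of tuples gives a split bundle $\EE'$ with $E'_m\simeq E_m$ for all $m$. The spaces $\Hom(E'_m,E_m)$ are finite dimensional. Hence for large $m$ the spaces $\Hom(\EE',\EE)$ and $\Hom(E'_m,E_m)$ have the same image in $\Hom(E'_1,E_1)$. So some morphism $\EE'\to\EE$ is invertible on $X_1$. Its determinant is constant on each $X_m$, and therefore it is an isomorphism.

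\section{An estimate for the rank of $\Delta(E)$}

Over a field of characteristic different from $2$ we identify quadratic forms with symmetric bilinear forms, so that $\xi^2$ corresponds to $(\alpha,\beta)\mapsto\xi(\alpha)\xi(\beta)$. A form in $S^2H^2$ \emph{represents} its image in $H^4$. This section is devoted to the following statement.

\begin{theorem}\label{discr}
Assume that $\rr(G_m)\to\infty$ and that $\rr(L_m)\ge k$ for infinitely many $m$. For any bundle $\EE$ of rank $k$ on $\XX$ there is a symmetric bilinear form $q:A\times A\to\frac14\ZZ$ whose pull-back $q_m\in S^2H^2(X_m,\QQ)$ has rank less than $k$ and represents $\Delta(E_m)$, for every $m$.
\end{theorem}

We begin by fixing coordinates. Let $\rr(G)\ge9$, so that all simple factors of $G$ are classical. For the $\nu$-th factor let $x_i$, $i\in I_\nu$, be the standard coordinates, and put $I=\bigsqcup I_\nu$. The coroot lattice $\Lambda^\vee=H_2(G/B,\ZZ)$ lies in $\ZZ^I$. If $K$ is a field of characteristic different from $2$, then $\ft=\Lambda^\vee\otimes K$ is the subspace of $K^I$ given by the equations $\sum_{i\in I_\nu}x_i=0$ for the factors of type $A$. By Borel's theorem \cite{Bo},
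$$
H^*(G/B,K)=K[\ft]/J.
$$
Here a factor of type $A$ contributes as generators of $J$ the elementary symmetric functions of the $x_i$, $i\in I_\nu$. Any other factor contributes those of the $x_i^2$, and in type $D$ also $\prod_{i\in I_\nu}x_i$.

The quadratic part of $J$ is spanned by the forms $\kappa_\nu=\sum_{i\in I_\nu}x_i^2$. A nonzero linear combination of them has rank at least $\rr(G)-1$ on $\ft$. Consequently:

\smallskip
(U) \emph{If $\rr(G)\ge\max(9,2k)$, a class in $H^4(G/B,K)$ is represented by at most one form of rank less than $k$.}

\begin{proof}[Proof of Theorem \ref{discr}]
We use Proposition \ref{modp}, which is proved below. Fix $j$ with $\rr(G_j)\ge\max(9,2k)$, and write $G=G_j$. The map $S^2H^2(G/B,\ZZ)\to H^4(G/B,\ZZ)$ is onto. This follows from the spectral sequence of $G\to G/T\to BT$, since $G$ is $2$-connected and $H^4(G,\ZZ)=0$. Choose an integral quadratic form $Q$ which represents the pull-back of $\Delta(E_j)$.

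Consider the following condition on scalars $c_\nu$: the form $Q-\sum c_\nu\kappa_\nu$ has rank less than $k$, and its radical contains the simple coroots of $L_j$. This is a system of polynomial equations over $\ZZ[\frac12]$. It has a solution in $\FF_p$ for every odd prime $p$. To see this, apply Proposition \ref{modp} to $E_m$ for a suitable large $m$, depending on $p$, and pull the resulting identity back to $X_j$. By the Nullstellensatz the system has a solution in $\overline{\QQ}$. This solution is unique by (U), hence rational. We obtain a form $q_j=Q-\sum c_\nu\kappa_\nu$ on $H_2(X_j,\QQ)$ of rank less than $k$ which represents $\Delta(E_j)$.

To bound its denominators, take the $k$ coroots $\varepsilon_{2a-1}-\varepsilon_{2a}$, $1\le a\le k$, of the $\nu$-th factor, where the $\varepsilon_i$ are the standard basis vectors. The Gram matrix of $2q_j$ on them is singular, and it is an integer matrix minus $4c_\nu$ times the identity. Thus $4c_\nu$ is a rational eigenvalue of an integer matrix, so it is an integer. Therefore $4q_j$ takes integer values on $H_2(X_j,\ZZ)$. Finally, (U) gives $q_j=\phi_j^*q_{j+1}$ for all large $j$, and these forms define $q$.
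\end{proof}

\begin{proposition}\label{modp}
For each $k$ and each odd prime $p$ there is a number $N$ with the following property. Let $E$ be a bundle of rank $k$ on a flag variety $X$ with $\rr(G)\ge N$ and $\rr(L)\ge k$. Then
$$
\Delta(E)=u_1\xi_1^2+\dots+u_{k-1}\xi_{k-1}^2\quad\text{in }H^4(X,\FF_p)
$$
for some $u_a\in\FF_p$ and $\xi_a\in H^2(X,\FF_p)$.
\end{proposition}

\begin{proof}
Let $K=\FF_p$ and $N>\max(9,pk)$. The ring $H^*(X,\FF_p)$ injects into $H^*(G/B,\FF_p)$, and we work in the latter. Let $Q$ be a form on $\ft$ which represents $\Delta(E)$. Call a subspace $U\subset\ft$ \emph{null} if all elements of $J$ of degree at most $pk$ restrict to the zero polynomial on $U$.

\smallskip
\emph{Step 1. The restriction of $Q$ to a null subspace $U$ has rank less than $k$.}

Lift the Chern classes of $E$ to homogeneous polynomials $c_a\in\FF_p[\ft]$, and put $f=t^k+c_1t^{k-1}+\dots+c_k$. The total Steenrod power on $H^*(G/B\times\PP^\infty,\FF_p)$ is induced by the ring endomorphism $\mathcal P$ of $\FF_p[\ft][t]$ which sends each linear form $y$ to $y+y^p$. By the splitting principle, in cohomology we have
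$$
\mathcal P(f)=f\cdot\prod_a\bigl(1+(t+y_a)^{p-1}\bigr).
$$
The last product is a polynomial in $t$ and the $c_a$, and both sides have degree at most $pk$. As $U$ is null, $f_{|U}$ divides $\mathcal P(f_{|U})$ in the polynomial ring $\FF_p[U][t]$.

By Serre's lemma \cite[\S2]{Se}, the zero set over $\overline{\FF}_p$ of a homogeneous $\mathcal P$-stable ideal is a union of linear subspaces defined over $\FF_p$. Hence $f_{|U}=\prod(t+z_a)$ with $z_a\in U^\vee$. Thus $Q_{|U}=\sum_{a<b}(z_a-z_b)^2$, which is a form in the $k-1$ differences $z_a-z_k$.

\smallskip
\emph{Step 2. The form $Q$ can be chosen of rank less than $k$.}

Extend $Q$ to $\FF_p^I$, and let $(b_{ii'})$ be its symmetric matrix. Let $N_1$ be a large number depending only on $k$ and $p$. If $N$ is large enough, Ramsey's theorem gives subsets $R_\nu\subset I_\nu$ of size $N_1$ on each of which the diagonal entries are all equal and the off-diagonal entries are all equal. After subtracting multiples of the $\kappa_\nu$ from $Q$, we may assume that the matrix is constant on each $R_\nu\times R_\nu$. We claim that $Q$ now has rank less than $k$ on $\ft$.

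Suppose not. Then the Gram matrix of $Q$ in the basis of simple coroots has a nonzero minor of size $k$. So the span of some set of at most $2k$ simple coroots contains a $k$-dimensional subspace $U_0$ on which $Q$ is nondegenerate. The vectors of $U_0$ are supported on a set $I_0\subset I$ of size at most $4k$, which meets at most $2k$ of the sets $I_\nu$. Only these $\nu$ will matter.

Fix a power $e$ of $p$ with $e>pk$. If $N_1$ is large enough, the pigeonhole principle and the bipartite Ramsey theorem give subsets $R'_\nu\subset R_\nu\smallsetminus I_0$ of size $4ke$ such that the matrix is constant on each of the sets
$$
\{i\}\times R'_\nu\quad(i\in I_0),\qquad R'_\nu\times R'_{\nu'}.
$$
To every $i\in I_0\cap I_\nu$ assign a set of $e-1$ indices in $R'_\nu$, these sets being disjoint. For $x\in U_0$ define a vector $w(x)$, supported on the assigned indices, as follows. In type $A$, put $x_i$ in all places assigned to $i$. In the other types, put $x_i$ in half of them and $-x_i$ in the other half.

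The entries of $w(x)$ in each $R'_\nu$ add up to zero. Hence $w(x)\in\ft$, and $w(x)$ is $Q$-orthogonal to $U_0$ and to all $w(x')$. Therefore $Q$ has rank $k$ on
$$
U=\{x+w(x)\mid x\in U_0\}.
$$
On $U$ we have $\prod_{I_\nu}(1+x_i)=\prod_{I_0\cap I_\nu}(1+x_i^e)$ in type $A$, and $\prod_{I_\nu}(1+x_i^2)=\prod_{I_0\cap I_\nu}(1+x_i^{2e})$ in the other types. The additional generator in type $D$ has degree greater than $pk$. So $U$ is null, contrary to Step 1.

\smallskip
\emph{Step 3. The form $Q$ of Step 2 lies in $S^2H^2(X,\FF_p)$.}

The class $\Delta(E)$ is invariant under the Weyl group $W_L$ of $L$. By (U), so is $Q$. Let $D\subset\ft^\vee$ be the annihilator of the radical of $Q$. Then $Q\in S^2D$, $\dim D<k$, and $D$ is $W_L$-stable.

Suppose that $\xi(\gamma^\vee)\ne0$ for some $\xi\in D$ and some simple root $\gamma$ of $L$. Since $\xi-s_\gamma\xi=\xi(\gamma^\vee)\gamma$, we get $\gamma\in D$. The Cartan integers $-1$ and $-2$ are nonzero in $\FF_p$, so we may repeat the argument. It shows that $D$ contains all simple roots of a simple factor of $L$.

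These roots are linearly independent in $\ft^\vee$. In types $B$, $C$, $D$ this is so because $p$ is odd. In type $A$ they form a proper connected subdiagram, and so do not involve all the coordinates. Hence $\dim D\ge\rr(L)\ge k$, a contradiction. Thus $D\subset H^2(X,\FF_p)$, and it remains to diagonalize $Q$.
\end{proof}

\section{A criterion for triviality}

In this section the groups $G_m$ and $P_m$ are arbitrary.

\begin{theorem}\label{criterion}
Assume that $\Pic\XX=0$. A bundle $\EE$ on $\XX$ is trivial if and only if $c_2(E_m)=0$ for all $m$.
\end{theorem}

\begin{proof}
Necessity is clear. For the converse, note that $c_1(E_m)=0$, because $\det\EE$ is trivial. Fix $j$ and a positive class $\alpha$ on $X_j$. By Proposition \ref{line} below, $E_m$ is $\alpha$-semistable for some $m\ge j$. By Lemma \ref{flat} below, $E_m$ is trivial on the fiber of $\pi_\alpha$ which contains $X_j$. Hence $E_j$ is trivial.
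\end{proof}

\begin{proposition}\label{line}
Let $\EE$ be a bundle of rank $k$ with $c_1=0$ on any limit $\XX$ of flag varieties, and let $\alpha$ be an effective class on $X_j$. If no $E_m$ with $m\ge j$ is $\alpha$-semistable, then some line bundle on $\XX$ has positive degree on $\alpha$.
\end{proposition}

\begin{proof}
For a bundle $E$ let $\tau(E)$ be the pair formed by the slope and the rank of its maximal destabilizing subsheaf. We order these pairs lexicographically. Let $F_m\subset E_m$ be the maximal destabilizing subsheaf.

For $j\le i\le m$ consider the bundles $E^g=(g\circ\Phi_{i,m})^*E_m$ on $X_i$, where $g\in G_m$. Given $\rho$ and $\xi\in\Pic X_i$, let $Z(\rho,\xi)$ be the set of $g$ for which there is a nonzero morphism $\xi\to\Lambda^\rho E^g$ whose values are decomposable tensors. Such morphisms, up to scalars, form a projective scheme over $G_m$. So $Z(\rho,\xi)$ is closed. Moreover, $g\in Z(\rho,\xi)$ if and only if $E^g$ has a saturated subsheaf $F$ of rank $\rho$ with $c_1(F)-\xi$ effective. A very general $g$ has the following properties.
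\begin{itemize}
\item[(a)] Every $Z(\rho,\xi)$ which contains $g$ equals $G_m$. In particular, $\tau(E^g)\le\tau(E_i)$.
\item[(b)] The bundle $E^g$ has a saturated subsheaf of rank $\rk F_m$ with determinant $\Phi_{i,m}^*\det F_m$. In particular, $\tau(E_m)\le\tau(E^g)$.
\item[(c)] The Castelnuovo--Mumford regularity of $E^g$, for a fixed polarization of $X_i$, is at most that of $E_i$.
\end{itemize}
Here (c) is semicontinuity. For (b), note that $F_m$ is a subbundle outside a subset of codimension at least two. By Kleiman's transversality theorem \cite{K}, the preimage of this subset in $X_i$ also has codimension at least two.

Thus the sequence $\tau(E_m)$ is non-increasing. The slopes $\mu(F_m)$ are positive and lie in $\frac1{k!}\ZZ$, so $\tau(E_m)$ has a constant value $(\mu,\rho)$ for $m\ge m_0$.

Fix $i\ge m_0$. We claim that the line bundles $\xi_m=\Phi_{i,m}^*\det F_m$, $m\ge i$, form a finite set. For each $m$ choose $g$ as above. Denote the bundle $E^g$ by $E^{(m)}$ and its subsheaf from (b) by $F^{(m)}$. Then $\tau(E^{(m)})=(\mu,\rho)$, so $F^{(m)}$ is the maximal destabilizing subsheaf. By (c), the bundles $V_m=\Lambda^\rho E^{(m)}$ form a bounded family.

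By (a), each $\xi_m$ has a nonzero morphism to $\Lambda^\rho E_i$. Hence its coordinates in the basis of fundamental weights are bounded above. Since $\xi_m\cdot\alpha=\rho\mu$, the coordinates at the weights which are positive on $\alpha$ take finitely many values. In proving the claim we may therefore assume that $\xi_m=\xi\otimes\pi^*\eta_m$, where $\xi$ is fixed, $\pi=\pi_\alpha$, and $\eta_m$ is a line bundle on the base of $\pi$.

The sheaf $V_m/\xi_m$ is torsion free. Outside codimension two it has a filtration with quotients $\Lambda^{\rho-a}F^{(m)}\otimes\Lambda^a(E^{(m)}/F^{(m)})$, $a\ge1$. So $\mu^{\max}(V_m/\xi_m)<\rho\mu$, and no line bundle of the form $\xi\otimes\pi^*\eta$ maps nontrivially to $V_m/\xi_m$. This means that $\pi_*((V_m/\xi_m)\otimes\xi^{-1})=0$, whence
$$
\eta_m\simeq\pi_*(V_m\otimes\xi^{-1}).
$$
The direct images of the members of a bounded family form a bounded family. Indeed, one can stratify the parameter space so that all higher direct images are flat over the strata, and they then commute with base change. This proves the claim.

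By the diagonal argument there is a sequence of indices $m$ along which $\Phi_{i,m}^*\det F_m$ is eventually constant for every $i$. The limiting values form a line bundle on $\XX$ of degree $\rho\mu>0$ on $\alpha$.
\end{proof}

\begin{lemma}\label{flat}
Let $\alpha\ne0$ be an effective class on a flag variety $X$. An $\alpha$-semistable bundle $E$ with $c_1(E)=c_2(E)=0$ is trivial on every fiber of $\pi_\alpha:X\to G/P'$.
\end{lemma}

\begin{proof}
Let $Y$ be a very general fiber, and $n=\dim Y$. The bundle $E_{|Y}$ is $\alpha$-semistable. Otherwise a relative Quot scheme of destabilizing quotients would dominate $G/P'$, and $E$ would be unstable on the geometric generic fiber. The maximal destabilizing subsheaf there is Galois invariant. It would descend to the generic fiber and extend to a subsheaf of $E$ of positive slope.

Consider the function $\omega\mapsto\omega^n$ on the simplex of real nef classes on $Y$ with $\omega\cdot\alpha=1$. It vanishes on the boundary, where the classes come from varieties of smaller dimension. Its maximum is thus attained at a K\"ahler class $\omega$, and there $\omega^{n-1}$ is a positive multiple of $\alpha$. So $E_{|Y}$ is $\omega$-semistable.

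On a compact K\"ahler manifold, a semistable bundle with $c_1\omega^{n-1}=ch_2\,\omega^{n-2}=0$ has a filtration by subbundles with unitary flat quotients (\cite[Theorem 1.1]{NZ}; for rational $\omega$ this is due to Simpson \cite{Si}). Since $Y$ is simply connected and $H^1(\OO_Y)=0$, the bundle $E_{|Y}$ is trivial.

To pass to all fibers, pull $E$ back to $G/B$. Let $\gamma$ be a simple root of the Levi subgroup of $P'$, and let $p_\gamma$ be the corresponding $\PP^1$-fibration of $G/B$. By the above, $E$ is trivial on some fiber of $p_\gamma$. Let $\xi$ be a line bundle of degree $-1$ on these fibers. The fibers on which $E$ is nontrivial are the zeros of the canonical section of $(\det Rp_{\gamma*}(E\otimes\xi))^{-1}$. By the Grothendieck--Riemann--Roch theorem, the class of this line bundle depends only on the rank, $c_1$ and $c_2$ of $E$. It is therefore zero, as for the trivial bundle. So the section has no zeros, and $E$ is trivial on all fibers of $p_\gamma$.

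A fiber of $G/B\to G/P'$ has a Bott--Samelson resolution. This is a tower of $\PP^1$-bundles with sections, whose fibers map to fibers of the $p_\gamma$. At each stage $E$ is pulled back from the preceding stage, so it is trivial on the resolution. Pushing forward to the corresponding fiber of $\pi_\alpha$ completes the proof.
\end{proof}

\section{Construction of special morphisms $\PP^s\to X$}

Let $Fl(n_1,\dots,n_t;V)$ be the variety of flags $S_1\subset\dots\subset S_t\subset V$ with $\dim S_i=n_i$. We also write $S_i$ for the tautological bundles. Put $n_0=0$, $n_{t+1}=\dim V$ and $S_{t+1}=V\otimes\OO$. The \emph{steps} are the numbers $n_{i+1}-n_i$, $0\le i\le t$.

We call a flag variety \emph{$s$-wide} if it is a product of projective spaces of dimension at least $s$ and of varieties $Fl(n_1,\dots,n_t;V)$ with all steps at least $s$. The group $G$ is then the product of the groups $SL(V)$. The fibers of the projections $\pi_\alpha$ of an $s$-wide variety are again $s$-wide.

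Let $X$ be $s$-wide, $s\ge3$, and let $\alpha$ be a positive class. The variety $M$ of morphisms $\PP^1\to X$ of class $\alpha$ is nonempty, smooth and irreducible \cite{Th}. Fix the two disjoint lines $\lambda,\lambda':\PP^1\to\PP^s$ given by
$$
\lambda(z)=(z_0:z_1:0:\dots:0),\qquad\lambda'(z)=(0:0:z_0:z_1:0:\dots:0).
$$

\begin{theorem}\label{extension}
There is a dense open $G$-stable subset $M^0\subset M$ with the following properties.

(i) Every $f\in M^0$ equals $\psi\circ\lambda$ for some morphism $\psi:\PP^s\to X$.

(ii) Let $M^1\subset M^0$ be open. Assume that for every morphism $\psi:\PP^s\to X$ the conditions $\psi\circ\lambda\in M^0$ and $\psi\circ\lambda'\in M^1$ imply $\psi\circ\lambda\in M^1$. Then $M^1$ is $G$-stable.
\end{theorem}

\begin{proof}
In the first three steps $X=Fl(n_1,\dots,n_t;V)$ has a single factor. A projective space is written as $Fl(1;V)$. Thus $n_{i+1}-n_i\ge s$ for $1\le i\le t$.

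\smallskip
\emph{Step 1. Extension of a general curve.} Let $\cA_i$ be the split bundle isomorphic to $f^*S_i$ for general $f\in M$, with $\cA_{t+1}=V\otimes\OO$. Put $H=\bigoplus_{i=1}^t\Hom(\cA_i,\cA_{i+1})$, and let $H^*\subset H$ be the open set of tuples of fiberwise injective maps. The natural morphism $H^*\to M$ is dominant, and its fibers are free orbits of $\prod_{i=1}^t\Aut\cA_i$. On the other hand,
$$
\dim M=\chi(f^*T_X)=\sum_{i=1}^t\bigl(\chi(\cA_i^\vee\otimes\cA_{i+1})-\chi(\cA_i^\vee\otimes\cA_i)\bigr).
$$
Comparing dimensions, we find
\begin{equation}\label{ext}
\sum_{i=1}^t\dim\Ext^1(\cA_i,\cA_{i+1})=\sum_{i=1}^t\dim\Ext^1(\cA_i,\cA_i).
\end{equation}

Let $(a_l)$ and $(b_l)$ be the splitting types of $\cA_i$ and $\cA_{i+1}$, and let $b=\min b_l$. The existence of an injection gives $a_l\le b_l$ for $l\le n_i$. The function $\epsilon(a)=\dim\Ext^1(\OO(a),\cA_{i+1})$ is non-decreasing, and it is strictly increasing for $a\ge b+1$. Hence
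$$
\dim\Ext^1(\cA_i,\cA_{i+1})=\sum\epsilon(a_l)\le\sum\epsilon(b_l)=\dim\Ext^1(\cA_{i+1},\cA_{i+1}).
$$
Since $\cA_{t+1}$ is trivial, (\ref{ext}) forces equality for every $i$. So $a_l=b_l$ whenever $a_l>b$. In other words,
$$
\cA_i=\mathcal C\oplus\cA',\qquad\cA_{i+1}=\mathcal C\oplus\cA'',
$$
where the summands of $\cA'$ have degree at most $b$ and those of $\cA''$ have degree at least $b$.

Use a tilde for the split bundles on $\PP^s$ with the same degrees, and define $\tilde H^*\subset\tilde H$ by means of the $\tilde\cA_i$. The bundle $\mathcal Hom(\tilde\cA',\tilde\cA'')$ is globally generated. Its general section fails to be injective in codimension at least $n_{i+1}-n_i+1>s$, that is, nowhere. Adding the identity of $\tilde{\mathcal C}$, we see that $\tilde H^*\neq\varnothing$.

Each element of $\tilde H^*$ defines a morphism $\PP^s\to X$. As $\lambda^*:\tilde H\to H$ is onto, the image of $\tilde H^*$ in $M$ is a dense constructible $G$-stable set. Let $M'$ be its interior.

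\smallskip
\emph{Step 2. Moving a curve.} For $f\in M$ and $g\in G$ consider the property
\begin{equation}\label{move}
f\ \text{ lies in the closure of }\ \{\psi\circ\lambda'\mid\psi:\PP^s\to X,\ \psi\circ\lambda=gf\}.
\end{equation}
Put $K(f)=\bigcap_zS_t(f(z))$ and $W(f)=\sum_zS_1(f(z))$. These are a kernel and a span in the sense of Buch \cite{Bu}. We claim that (\ref{move}) holds if $f\in M'$ and $g$ is the identity on $K(f)$.

Let $f$ be given by $u=\lambda^*\tilde u$ with $\tilde u\in\tilde H^*$. Regard $u$ as a tuple of matrices of binary forms. The element $g$ changes only the last map $\cA_t\to V\otimes\OO$. The entries of degree zero of this map come from the trivial summands of $\cA_t$, whose images lie in $K(f)$. So $u$ and $gu$ have the same entries of degree zero. Forms of positive degree can be prescribed independently on two disjoint lines. Hence there is $v\in\tilde H$ with $\lambda^*v=gu$ and $\lambda'^*v=u$.

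The affine space $(\lambda^*)^{-1}(gu)$ contains both $v$ and $g\tilde u\in\tilde H^*$. Its intersection with $\tilde H^*$ is thus dense in it and has $v$ in its closure. This proves (\ref{move}).

\smallskip
\emph{Step 3. The set $M^0$.} If $X$ is a projective space, then $K(f)=0$. In this case we put $M^0=M'$, and (\ref{move}) holds for all $g$.

Otherwise all steps are at least $s$, and we may also apply Steps 1 and 2 to the annihilator flags in $V^\vee$. We get a dense open $G$-stable set $M''$ such that (\ref{move}) holds if $f\in M''$ and $(g-1)V\subset W(f)$. Put
$$
M^0=\{f\in M'\cap M''\mid W(f)\not\subset K(f)\}.
$$
The last condition says that $S_1(f(z))\not\subset S_t(f(z'))$ for some $z,z'$. It is open and $G$-invariant. It is also nonempty. Indeed, if $v_1,\dots,v_n$ is a basis of $V$, the curve $S_i(z)=\langle z_0v_1+z_1v_n,v_2,\dots,v_{n_i}\rangle$ satisfies it and has degree one on each $h_i$. Attach lines to this curve to obtain a tree of class $\alpha$. The tree can be smoothed because $T_X$ is globally generated, and a general smoothing satisfies the condition.

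For $f\in M^0$ choose a basis with $v_1\in W(f)$ and $K(f)\subset\langle v_2,\dots,v_n\rangle$. Then (\ref{move}) holds for the elementary matrices $1+cE_{a1}$ and $1+cE_{1a}$, $a>1$, and these generate $SL(V)$.

\smallskip
\emph{Step 4. Conclusion.} For general $X$ let $M^0$ be the product of the sets constructed for the factors. Then (i) holds. Property (\ref{move}) holds on a product if it holds on each factor. So for each $f\in M^0$ it holds for a set of generators $g$ of $G$.

Let $M^1$ be as in (ii), let $f\in M^1$, and let $g$ be one of these generators. Suppose that $g'f\in M^1$ for some $g'\in G$. Translating (\ref{move}) by $g'$ and using that $M^1$ is open, we find $\psi$ with $\psi\circ\lambda=g'gf$ and $\psi\circ\lambda'\in M^1$. Hence $g'gf\in M^1$. Our set of generators is closed under inversion, so $Gf\subset M^1$ by induction.
\end{proof}

\section{Construction of a subbundle}

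We need the Barth--Van de Ven--Tyurin--Sato theorem in the following uniform version.

\begin{lemma}\label{BVT}
For any splitting type $\dd$ and any $\delta\in\QQ$ there is a number $s(\dd,\delta)\ge3$ with the following property. If $s\ge s(\dd,\delta)$, then every bundle on $\PP^s$ which has discriminant $\delta$ and splitting type $\dd$ on some line splits.
\end{lemma}

\begin{proof}
Let $F$ be the restriction of such a bundle to a plane containing this line $l$. The Chern classes of $F$ are fixed, and $h^0(F)\le\sum_{i\ge0}h^0(F_{|l}(-i))$. By Kleiman's criterion \cite[Theorem 1.7.8]{HL}, the possible $F$ form a bounded family. By Serre duality and Serre vanishing, $\sum_{i>0}\dim\Ext^1(F,F(-i))$ is then at most a constant $C=C(\dd,\delta)$. By the theorem of Coand\u a and Trautmann \cite{CT}, such a bundle $F$ splits if it extends to $\PP^s$ with $s>C+2$. By Horrocks' criterion \cite[Ch.~I, Theorem 2.3.2]{OSS}, a bundle on $\PP^s$ splits if it splits on a plane.
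\end{proof}

\begin{proposition}\label{subbundle}
Let $X$ be $s$-wide, let $\alpha$ be a positive class, and let $E$ be a bundle whose discriminant is represented by $q\in S^2H^2(X,\QQ)$. Let $\dd$ be the splitting type of $f^*E$ for general $f\in M$, and assume that $s\ge s(\dd,q(\alpha,\alpha))$. Then
\begin{equation}\label{squares}
q(\alpha,\alpha)=\sum_{a<b}(d_a-d_b)^2.
\end{equation}
If moreover $d_\rho-d_{\rho+1}\ge2$, then $E$ has a unique subbundle $F$ of rank $\rho$ with $c_1(F)\cdot\alpha=d_1+\dots+d_\rho$.
\end{proposition}

\begin{proof}
Let $M^1\subset M^0$ be the dense open set on which $f^*E$ has type $\dd$. Suppose that $\psi:\PP^s\to X$ restricts on some line to an element of $M^1$. Then $\psi^*\xi$ has degree $\xi\cdot\alpha$ for each $\xi\in\Pic X$, so $\psi^*E$ has discriminant $q(\alpha,\alpha)$. By Lemma \ref{BVT}, $\psi^*E\simeq\bigoplus\OO_{\PP^s}(d_a)$. Now Theorem \ref{extension}(i) gives (\ref{squares}), and Theorem \ref{extension}(ii) shows that $M^1$ is $G$-stable.

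The evaluation map $ev:M^1\times\PP^1\to X$ is thus $G$-equivariant. It is therefore a smooth surjective fibration, and its fibers are connected because $M^1$ and $P$ are connected. As the splitting type is constant on $M^1$, the subbundles $\bigoplus_{a\le\rho}\OO(d_a)\subset f^*E$ form a subbundle $\tilde F\subset ev^*E$.

We now follow the Grauert--M\"ulich argument \cite[Ch.~II, \S2.1]{OSS}. The variation of $\tilde F$ along the fibers of $ev$ is a morphism
$$
T_{ev}\to\mathcal Hom(\tilde F,ev^*E/\tilde F),
$$
where $T_{ev}$ is the relative tangent bundle. On $\{f\}\times\PP^1$ the bundle $T_{ev}$ is an extension of $T_{\PP^1}$ by the kernel of the surjection $H^0(f^*T_X)\otimes\OO\to f^*T_X$. This kernel is a sum of copies of $\OO(-1)$. All summands of the target have degree at most $-2$, so the morphism is zero. Hence $\tilde F=ev^*F$ for a subbundle $F\subset E$ on the whole of $X$.

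Any subbundle of this rank and degree pulls back to $\bigoplus_{a\le\rho}\OO(d_a)$ under each $f\in M^1$. This proves uniqueness.
\end{proof}

\section{Main results}

\begin{theorem}\label{main1}
Let $\XX$ be the limit of a chain (\ref{chain}) with $\Pic\XX=0$ and $\rr(G_m)\to\infty$. If $\rr(L_m)\ge k$ for infinitely many $m$, then every vector bundle of rank $k$ on $\XX$ is trivial. In particular, if $\limsup\rr(L_m)=\infty$, then all vector bundles of finite rank on $\XX$ are trivial.
\end{theorem}

\begin{proof}
Let $\EE$ have rank $k$, and let $q$ be the form given by Theorem \ref{discr}. For each $\alpha\in A$ we have $4q(\alpha,\cdot)\in\Hom(A,\ZZ)=\Pic\XX=0$. Thus $\Delta(E_m)=0$ for all $m$. Since also $c_1(E_m)=0$, we get $c_2(E_m)=0$, and Theorem \ref{criterion} applies.
\end{proof}

For a twisted limit of Grassmannians $G(r_m,\CC^{n_m})$, this gives triviality in every rank $k<\limsup\min(r_m,n_m-r_m)$, however slowly the degrees grow.

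\begin{theorem}\label{main2}
Let $\XX$ be the limit of a chain (\ref{chain}) in which $X_m$ is $s_m$-wide and $s_m\to\infty$. Then every vector bundle of finite rank on $\XX$ is a direct sum of line bundles.
\end{theorem}

\begin{proof}
We argue by induction on $k=\rk\EE$, for all such chains at once. It suffices to show that a given $E_j$ splits. Choose a positive class $\beta$ on $X_j$, and for $m\ge j$ replace $X_m$ by the fiber of $\pi_\beta$ which contains $X_j$. These fibers form a chain satisfying the same hypothesis. In the new chain each fundamental weight of $X_m$ is nontrivial on $X_j$, so the embeddings take positive classes to positive classes. As $\rr(G_m)\ge s_m$ and $\rr(L_m)\ge s_m-1$, Theorem \ref{discr} provides a form $q$.

Let $\alpha$ be a positive class on some $X_i$. For $m\ge i$ let $\dd_m$ be the splitting type of $E_m$ on a general rational curve of class $\alpha$ in $X_m$. By semicontinuity, the partial sums of $\dd_m$ do not increase with $m$, while the total sum is constant. Hence $\dd_m$ has a constant value $\dd$ for large $m$. Since $s_m\to\infty$, Proposition \ref{subbundle} applies to $X_m$, $\alpha$ and $E_m$ for all large $m$.

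Suppose first that $q=0$. By (\ref{squares}), $\END E_m$ is trivial on a general curve of class $\alpha$. Such a curve avoids any given subset of codimension two, so $\END E_m$ is $\alpha$-semistable. Its classes $c_1$ and $ch_2=\Delta(E_m)$ vanish, so it is trivial by Lemma \ref{flat}. Thus the algebra $H^0(\END E_m)$ maps isomorphically onto the endomorphisms of a fiber, and its idempotents split $E_m$.

Suppose now that $q\ne0$. Then we can choose $i$ and $\alpha$ with $q(\alpha,\alpha)\ne0$. Replacing $\alpha$ by a multiple, we may assume that $|q(\alpha,\alpha)|>k^4$. By (\ref{squares}), $d_\rho-d_{\rho+1}\ge2$ for some $\rho$. The subbundles $F_m\subset E_m$ given by Proposition \ref{subbundle} are compatible by uniqueness. So they form a subbundle of $\EE$ of rank $\rho$, with $0<\rho<k$. By induction, $F_m$ and $E_m/F_m$ split.

It remains to check that $H^1(X_m,\xi)=0$ for every line bundle $\xi$ when $s_m\ge2$. If not, by Bott's theorem there is a simple root $\gamma$ such that $\xi(\gamma^\vee)\le-2$ and $\xi-(\xi(\gamma^\vee)+1)\gamma$ is dominant. The root $\gamma$ lies outside $L_m$, so it is adjacent to a simple root of $L_m$. On the coroot of the latter, this weight takes the value $\xi(\gamma^\vee)+1<0$, a contradiction. Hence $E_m$ splits, and so does $E_j$.
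\end{proof}

We close with three examples. The first shows that a condition on the Levi subgroups is needed in Theorem \ref{main1}, and a condition on the steps in Theorem \ref{main2}.

\begin{example}\label{ex1}
Fix $r\ge2$ and a space $V_1$ of dimension at least $r+2$. Given $X_m=G(r,V_m)$ with tautological bundle $\mathcal S_m$, put $V_{m+1}=H^0(\mathcal S_m^\vee(2))^\vee$. The bundle $\mathcal S_m^\vee(2)$ defines an equivariant embedding $\phi_m:X_m\to G(r,V_{m+1})$ of degree $2r+1$, with $\phi_m^*\mathcal S_{m+1}\simeq\mathcal S_m(-2)$. This is one of the chains at the end of \cite{PT1}, and it is sufficiently twisted in the sense of that paper.

We have $\phi_m^*\END\mathcal S_{m+1}\simeq\END\mathcal S_m$. So the traceless endomorphisms form a bundle of rank $r^2-1$ on $\XX$, and it is nontrivial on every line of $X_1$. The last step of \cite{PT1} uses an inequality which is derived in \cite{DP} for bundles with vanishing Chern classes, whereas here $c_2\ne0$. Theorem \ref{main1} excludes nontrivial bundles of rank less than $r$ on this chain. We do not claim that this bound is optimal.
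\end{example}

\begin{example}
Send a flag $0=S_0\subset S_1\subset\dots\subset S_{t+1}=V$ to the flag in $V^{\oplus4}$ formed by the subspaces $S_i^{\oplus4}$ and $S_i^{\oplus2}\oplus S_{i+1}^{\oplus2}$, and iterate. Both the number and the size of the steps double each time, so the Picard numbers are unbounded. Every line bundle pulls back to a square, so $\Pic\XX=0$. By Theorem \ref{main1}, all bundles on $\XX$ are trivial. The same holds for isotropic flags in a symplectic space, if one keeps only the isotropic members of the new flag.
\end{example}

\begin{example}\label{ex3}
Iterate the embedding which sends a flag $S_1\subset S_2$ in $V$ to the flag
$$
0\oplus S_1\oplus S_1\oplus S_2\ \subset\ S_1\oplus S_2\oplus V\oplus V
$$
in $V^{\oplus4}$. On Picard groups it induces the isomorphism $h_1\mapsto2h_1+h_2$, $h_2\mapsto h_1+h_2$. Thus $\Pic\XX\simeq\ZZ^2$. However, the degree in $X_m$ of any fixed curve tends to infinity, so $\XX$ has none of the families of lines on which the method of \cite{PT4} rests. All three steps tend to infinity, and by Theorem \ref{main2} every bundle on $\XX$ splits.
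\end{example}

\end{document}
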